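\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gain}{\operatorname{gain}}
\newcommand{\Ins}{\textnormal{\textsc{Insert}}}
\newcommand{\Kin}{K_{\mathrm{in}}}
\newcommand{\Kout}{K_{\mathrm{out}}}

\title{A Note on Minimum 2-Respecting Cuts without Matrix Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given an undirected graph with $n$ vertices, $m$ edges of nonnegative weight, and a spanning tree $T$, the 2-respecting cut problem asks for a lightest cut crossed by at most two edges of $T$. Gawrychowski, Mozes and Weimann [SOSA'21] solved it deterministically in $O(m\log n+n\log^2 n)$ time by a reduction to $O(n\log n)$ range counting queries. This gives a randomized $O(m\log^2 n+n\log^3 n)$ time algorithm for minimum cut. We give a simpler proof of their result, including the reduction and its consequences for unweighted and dense graphs. Heavy paths, lists of interesting path pairs, and two Monge matrix searching algorithms are all replaced by one insertion rule in the style of the Li Chao tree.
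\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n\ge2$ vertices and $m$ edges of nonnegative weight. A cut \emph{$k$-respects} a spanning tree $T$ if at most $k$ edges of $T$ cross it. Karger~\cite[Theorem~4.1]{Karger} showed that $O(m+n\log^3 n)$ time suffices to construct $O(\log n)$ spanning trees, one of which is 2-respected by a minimum cut with high probability. What remains is to find a minimum 2-respecting cut of a given tree, which he did in $O(m\log^2 n)$ time.

Bhardwaj, Lovett and Sandlund~\cite{BLS} gave a simpler algorithm with the same bound. Gawrychowski, Mozes and Weimann~\cite{GMW20} reached $O(m\log n)$ using link-cut trees, topologically induced subtrees, and a biased recursion on heavy paths. Independently, Mukhopadhyay and Nanongkai~\cite{MN} found a randomized $O(m\log n+n\log^4 n)$ time algorithm based on range searching. In a second paper~\cite{GMW21}, which is the work closest to ours, Gawrychowski, Mozes and Weimann turned that algorithm into a deterministic reduction to range counting, and proved the following.

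\begin{theorem}[\cite{GMW21}]\label{thm:main}
Given $G$ and a spanning tree $T$, a minimum cut among those that 2-respect $T$ can be found deterministically in $O(m\log n+n\log^2 n)$ time. Hence a minimum cut of $G$ can be found with high probability in $O(m\log^2 n+n\log^3 n)$ time.
\end{theorem}

Recently, Gholami and Hajiaghayi~\cite{GH} gave a linear-time Monte Carlo algorithm for a fixed tree, with constant success probability, and faster randomized algorithms for minimum cut. The deterministic reduction of~\cite{GMW21} is still in use, for example for minimum $k$-cut~\cite{Vaughn} and in the cut-query model~\cite{Lee}.

\paragraph{Our results.}
We give a simpler proof of Theorem~\ref{thm:main}. Our algorithm makes $O(n\log n)$ weighted range counting queries and spends $O(m+n\log n)$ time on everything else. For each tree edge it performs one binary search, two insertions into a binary tree of depth $O(\log n)$, and two lookups. The proof for a fixed tree is self-contained. As in~\cite{GMW21}, changing the range counting structure gives minimum cut in $O(m\log^{3/2}n+n\log^3 n)$ time for unweighted graphs, and in $O(m\log n+n^{1+\epsilon})$ time for weighted graphs and any fixed $\epsilon>0$. We claim no new time bounds.

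The insertion rule adapts the Li Chao tree~\cite{LiChao}, a structure for the lower envelope of lines. There, each node keeps the line that is best at its midpoint and passes the loser to one child. Keeping a persistent version of such a tree for every root path is programming contest folklore. What we add is a rule that works when the domain is a tree instead of an interval, and the observation that two lookups per edge then suffice.

\paragraph{Roadmap.}
Section~\ref{sec:prelims} proves the facts that we keep from~\cite{MN,GMW21}. Section~\ref{sec:simple} contains the new algorithm and its analysis. Section~\ref{sec:special} treats unweighted and dense graphs.

\section{The Framework of Mukhopadhyay and Nanongkai}\label{sec:prelims}

The use of range searching, the notion of interest, and the Monge inequality below are all due to Mukhopadhyay and Nanongkai~\cite{MN}. We state them for vertex sets, which saves case distinctions later.

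As in~\cite{GMW21}, we may assume that $T$ has maximum degree three. Replace each vertex of tree degree $d>3$ by a path of $d$ vertices, give each of them one of the tree edges, and give the first all the non-tree edges. The path edges join both $G$ and $T$, with a common weight larger than the total original weight. No minimum 2-respecting cut crosses a new edge, and $n$ and $m$ grow by constant factors.

\paragraph{Sides and pairs.}
Root $T$ and name the vertices $1,\dots,n$ in postorder. Let $p(v)$ be the parent of $v$, and let $e_v$ be the edge between them. Every vertex counts as its own ancestor and descendant. The set $T_v$ of descendants of $v$ is an interval.

The two \emph{sides} of $e_v$ are $T_v$ and $V\setminus T_v$. The \emph{anchor} of a side is the endpoint of its edge that it contains. We call $(X,Y)$ a \emph{pair} if $X$ and $Y$ are disjoint sides of two different edges. The cuts crossed by one tree edge are given by the sides. Those crossed by exactly two are given by the unions $X\cup Y$ of pairs.

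\paragraph{Queries.}
For disjoint $X,Y\subseteq V$, let $w(X,Y)$ be the total weight of the edges between them, and let $w(X)=w(X,V\setminus X)$. A \emph{query} asks for $w(X,Y)$, where $X$ and $Y$ are unions of $O(1)$ intervals. Represent each edge $ab$ by two points $(a,b)$ and $(b,a)$ carrying its weight. By inclusion--exclusion, a query reduces to $O(1)$ \emph{prefix sums}, each the total weight of the points in some rectangle $[1,x]\times[1,y]$. The following lemma is standard; see~\cite{Chazelle} for range counting and~\cite{DSST} for path copying.

\begin{lemma}\label{lem:range}
After $O(m\log n)$ preprocessing time, every query takes $O(\log n)$ time.
\end{lemma}
\begin{proof}
Take a balanced binary tree on the second coordinates $1,\dots,n$, in which each node stores the total weight below it. Add the points in order of first coordinate. Each addition changes one root-to-leaf path, which we copy so that the earlier versions survive. The prefix sum at $(x,y)$ is the sum of $O(\log n)$ nodes in the version holding the points with first coordinate at most $x$.
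\end{proof}

\paragraph{Interest.}
For $X,Y\subseteq V$ define
\[
\gain(X,Y)=2w(X,Y\setminus X)-w(X).
\]
We say that $X$ is \emph{interested} in $Y$ if $\gain(X,Y)>0$, that is, if $Y$ receives a strict majority of the weight leaving $X$.

\begin{lemma}\label{lem:gain}
The following hold for all vertex sets.
\begin{enumerate}[(a)]
\item If $X\cap Y=\emptyset$, then $w(X\cup Y)=w(Y)-\gain(X,Y)$.
\item If $X$ is interested in $Y$, then it is interested in every superset of $Y$, and in no set disjoint from $Y$.
\item If $X\subseteq X'$, $Y\subseteq Y'$ and $X'\cap Y'=\emptyset$, then
\[
\gain(X',Y)-\gain(X,Y)\ \le\ \gain(X',Y')-\gain(X,Y').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the identity $w(X\cup Y)=w(X)+w(Y)-2w(X,Y)$. Part (b) holds because weights are nonnegative and two disjoint sets cannot both receive a strict majority. In (c), the right side minus the left side is $2w(X'\setminus X,\,Y'\setminus Y)\ge0$.
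\end{proof}

From this point, the algorithm of~\cite{GMW21} splits $T$ into heavy paths. It handles two edges of the same path with the Klawe--Kleitman algorithm~\cite{KK}. For edges of different paths, it locates the interests of every edge by centroid searches, lists the pairs of mutually interested paths, and builds sorted edge lists for each such pair. It then splits and orients these lists and runs SMAWK~\cite{SMAWK} on them. Of these tools we keep only the centroid decomposition.

\section{The Simplification}\label{sec:simple}

A \emph{chain} is a family of sides that is totally ordered by inclusion. We first show how to store a chain so that it offers only $O(\log n)$ candidate partners to each tree edge. We then choose two chains for each edge, and prove that an optimal pair is among the candidates.

\subsection{Storing a chain}\label{sec:store}

Split $T$ recursively into connected \emph{pieces}, starting with $T$ itself. A piece with $k\ge2$ vertices has a centroid, a vertex whose removal leaves components of at most $k/2$ vertices. The \emph{pivot} of the piece is the edge from the centroid to the largest of these at most three components. Deleting the pivot gives the two \emph{children} of the piece, each with at most $(2k+1)/3\le 5k/6$ vertices. So the pieces form a binary tree of depth $O(\log n)$, which we build in $O(n\log n)$ time. The pieces containing a given edge form a path from the root of this binary tree.

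A \emph{table} has one slot per piece, which is empty or holds one side. To store a chain, we start with an empty table and call $\Ins(X,T)$ for each member $X$, in any order.

\begin{quote}
$\Ins(X,K)$. If the piece $K$ is a single vertex, discard $X$ and stop. Otherwise, let $Z$ be the side (in $T$) of the pivot of $K$ that misses the anchor of $X$. Let $\Kin$ be the child of $K$ inside $Z$, and let $\Kout$ be the other child.
\begin{enumerate}
\item If $X$ is not interested in $Z$, call $\Ins(X,\Kout)$.
\item Else, if the slot of $K$ is empty, put $X$ there.
\item Else, name $X$ and the occupant of the slot $S$ and $L$, so that $S\subsetneq L$.
\begin{enumerate}[(a)]
\item If $\gain(L,Z)<\gain(S,Z)$, put $S$ in the slot and call $\Ins(L,\Kout)$.
\item Otherwise, put $L$ in the slot and call $\Ins(S,\Kin)$.
\end{enumerate}
\end{enumerate}
\end{quote}

An insertion follows one downward path of pieces, so it takes $O(\log n)$ queries and $O(\log n)$ further time. The two sides compared in step~3 agree on $Z$:

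\begin{lemma}\label{lem:agree}
In step~3, $S$ and $L$ define the same set $Z$ at $K$. Both are disjoint from $Z$ and interested in it.
\end{lemma}
\begin{proof}
If we root $T$ at the anchor of $X$, then $Z$ is a subtree and $V\setminus X$ is the subtree of a child of the root. Hence $Z\subseteq V\setminus X$ or $Z\subseteq X$. In the second case $\gain(X,Z)=-w(X)\le0$. So a side that gets past step~1 is interested in its own $Z$ and disjoint from it. Both $S$ and $L$ got past step~1 at $K$. If they had defined opposite sides of the pivot, they would be disjoint, but $\emptyset\ne S\subseteq L$.
\end{proof}

\subsection{Choosing the chains}\label{sec:alg}

For each vertex $z$, let $A_z$ be a table for the chain of sides $T_v$, where $v$ ranges over the non-root ancestors of $z$. Let $B_z$ be a table for the chain of their complements. Both tables are empty when $z$ is the root. The whole algorithm is as follows.

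\begin{enumerate}[(I)]
\item For each non-root $v$, from the top down, obtain $A_v$ by inserting $T_v$ into $A_{p(v)}$, and obtain $B_v$ by inserting $V\setminus T_v$ into $B_{p(v)}$. Each insertion copies the path it follows, so the parent's tables survive.
\item For each non-root $u$, find the weighted median $t(u)$, defined as the least $t$ such that $T_u$ is interested in $[1,t]$ (or $n$ if there is none). By Lemma~\ref{lem:gain}(b), binary search finds it.
\item For each non-root $u$, evaluate the cut $T_u$. Then read the slots of the pieces containing $e_u$, in both $A_{t(u)}$ and $B_{p(u)}$. For each side $X$ found there that forms a pair with $T_u$, evaluate the cut $X\cup T_u$.
\end{enumerate}

We return the lightest cut evaluated. Each of the three phases takes $O(\log n)$ queries and $O(\log n)$ further time per vertex. By Lemma~\ref{lem:range}, the total time is $O(m\log n+n\log^2 n)$.

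\subsection{Correctness}

Every evaluated cut 2-respects $T$, and all 1-respecting cuts are evaluated. So assume that some pair gives a cut lighter than every 1-respecting cut. Among the pairs minimizing $w(X\cup Y)$, fix one that maximizes $|X|+|Y|$, and from now on let $(X,Y)$ denote this pair. By Lemma~\ref{lem:gain}(a), $X$ and $Y$ are interested in each other, and
\begin{equation}\label{eq:best}
\gain(X',Y)\le\gain(X,Y)\ \text{ for every pair }(X',Y),\ \text{ strictly if }X'\supsetneq X.
\end{equation}
One of the two sides misses the root, so by symmetry let $Y=T_u$.

\begin{lemma}\label{lem:chain}
One of the tables $A_{t(u)}$ and $B_{p(u)}$ is built from a chain that includes $X$, and in which every $L\supsetneq X$ either contains $Y$ or forms a pair with $Y$.
\end{lemma}
\begin{proof}
If $X=V\setminus T_v$, then $v$ is a proper ancestor of $u$. So $X$ is in the chain of $B_{p(u)}$, all of whose members form a pair with $Y$.

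Otherwise $X=T_v$ is an interval $[a,v]$. By Lemma~\ref{lem:gain}(b), $Y$ is interested in $[1,v]$ and in no $[1,t]$ with $t<a$. Thus $t(u)\in T_v$, and $X$ is in the chain of $A_{t(u)}$. A member $L\supsetneq X$ of this chain is a subtree that is not contained in the subtree $Y$. So it contains $Y$ or is disjoint from $Y$, and two disjoint subtrees form a pair.
\end{proof}

\begin{lemma}\label{lem:key}
In the table of Lemma~\ref{lem:chain}, $X$ occupies the slot of a piece that contains $e_u$.
\end{lemma}
\begin{proof}
Follow $X$ through the insertions that build the table. It starts at the piece $T$, which contains $e_u$. We show that whenever $X$ moves down from a piece $K$ containing $e_u$, it moves to a child containing $e_u$. In particular, it is never discarded.

Let $Z$ be the side that $X$ defines at $K$. Both $Y$ and $Z$ miss the anchor of $X$. If we root $T$ at this anchor, they are the subtrees below $e_u$ and below the pivot, so they are nested or disjoint. Moreover, $e_u$ lies in $\Kin$ if $Y\subsetneq Z$, and in $\Kout$ if $Y\not\subseteq Z$. There are three ways for $X$ to move, and in the last two we use Lemma~\ref{lem:agree}.

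\smallskip\noindent\emph{Step 1 sends $X$ to $\Kout$.}
Here $X$ is interested in $Y$ but not in $Z$, so $Y\not\subseteq Z$ by Lemma~\ref{lem:gain}(b).

\smallskip\noindent\emph{Step 3(a) sends $X=L$ to $\Kout$.}
Since $S\subsetneq X$, also $(S,Y)$ is a pair. If $Y\subseteq Z$, then Lemma~\ref{lem:gain}(c) gives
\[
\gain(X,Y)-\gain(S,Y)\ \le\ \gain(X,Z)-\gain(S,Z)\ <\ 0,
\]
contradicting~\eqref{eq:best}. So $Y\not\subseteq Z$.

\smallskip\noindent\emph{Step 3(b) sends $X=S$ to $\Kin$.}
Here $X$ is interested in both $Y$ and $Z$, so these sets intersect and are therefore nested. Suppose that $Z\subseteq Y$. Being disjoint from $Z$, the side $L$ does not contain $Y$, so $(L,Y)$ is a pair by Lemma~\ref{lem:chain}. Now Lemma~\ref{lem:gain}(c) gives
\[
\gain(L,Y)-\gain(X,Y)\ \ge\ \gain(L,Z)-\gain(X,Z)\ \ge\ 0,
\]
contradicting the strict case of~\eqref{eq:best}. So $Y\subsetneq Z$.
\end{proof}

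By Lemma~\ref{lem:key}, phase (III) evaluates $X\cup Y$, so the algorithm returns a minimum 2-respecting cut. Running it on each of Karger's $O(\log n)$ trees completes the proof of Theorem~\ref{thm:main}.

\section{Unweighted Graphs and Dense Graphs}\label{sec:special}

After the degree reduction, the algorithm sees the weights only through prefix sums. Any structure for them with preprocessing time $P$ and query time $Q\ge1$ therefore gives $O(m+P+Qn\log n)$ time per tree. This recovers the two further bounds of~\cite{GMW21}, with essentially the same choices of structure.

\subsection{Unweighted graphs}

Here we use a result of Chan and P\u{a}tra\c{s}cu for the word RAM.

\begin{lemma}[\cite{CP}]\label{lem:cp}
A set of $N$ points in an $N\times N$ grid can be preprocessed in $O(N\sqrt{\log N})$ time so that the points in an axis-parallel rectangle can be counted in $O(\log N/\log\log N)$ time.
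\end{lemma}

Parallel edges are allowed. If $m\ge n^2$, we tabulate all prefix sums in $O(m)$ time. Otherwise $\log m=O(\log n)$. We then store the points of the original edges using Lemma~\ref{lem:cp}, after making their coordinates distinct by counting sort. The $O(n)$ edges added by the degree reduction go into the structure of Lemma~\ref{lem:range}. This gives $O(m\sqrt{\log n}+n\log^2 n)$ time per tree, and $O(m\log^{3/2}n+n\log^3 n)$ time for minimum cut.

\subsection{Dense weighted graphs}

\begin{lemma}\label{lem:dense}
For every fixed integer $k\ge1$, after $O(m)$ preprocessing time, a prefix sum takes $O(n^{2/k}\log n)$ time.
\end{lemma}
\begin{proof}
Let $b=\lceil n^{1/k}\rceil$. For $0\le i<k$, a \emph{block of level $i$} is an interval $[jb^i+1,(j+1)b^i]$. For each of the $k^2$ choices of two levels, radix sort the points by the two blocks containing their coordinates. Keep the sorted list of nonempty products of blocks, with their total weights. This takes $O(m+n)=O(m)$ time. Every interval $[1,x]$ with $x\le n$ is a disjoint union of at most $kb$ blocks, so a prefix sum takes at most $(kb)^2$ binary searches in lists of length at most $n^2$.
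\end{proof}

With Lemma~\ref{lem:dense}, each tree takes $O(m+n^{1+2/k}\log^2 n)$ time. Choosing $k>2/\epsilon$ gives minimum cut in $O(m\log n+n^{1+\epsilon})$ time for any fixed $\epsilon>0$.

\end{document}
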